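# The Meldable Sync Heap: Silent Deletions for the Full Heap Interface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berendsohn, Gorbachev, and Kozma showed that a heap can execute $n$ operations, among them $d$ silent deletions of the minimum and $k$ observations, in $O(n+d\log k)$ time. They left open whether `meld` and `decrease-key` can be added. We obtain the same optimal bound, deterministically, for the entire interface of Fibonacci heaps. The main step is a linear-time algorithm that computes the outcome of a given sequence of insertions, deletions, and melds. It also finds a maximum-weight independent set of a laminar matroid in linear time.

Since deletions are silent, we also allow *blind* operations, whose target may already have been deleted. Blind `decrease-key` can be supported in $O(\log\log n)$ amortized time. With randomization it can be supported in constant amortized time, at an extra cost of $O(\log\log n)$ per deletion. In contrast, blind `delete` requires $\Omega(n\log n)$ comparisons even for $k=1$.

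## 1 Introduction

A comparison-based heap can sort, so some of its operations must take logarithmic time. Berendsohn, Gorbachev, and Kozma [1] pointed out that this argument needs the heap to report what it deletes. Their *sync heap* has a *silent* `delete-min`, which returns nothing. Information is released only by two *observations*: `find-min`, and `reveal-deletions`, which lists the deleted elements not yet reported, in arbitrary order. A sequence of $n$ operations with $d$ deletions and $k$ observations takes $O(n+d\log k)$ time, and this is optimal.

Apart from `delete-min`, the only modification that the sync heap supports is `insert`. The extension to `meld` and `decrease-key` is posed in [1] as an open direction, and it is the subject of this paper.

We work on a word RAM and access keys only through comparisons. Keys are distinct, with ties broken by time stamps. We write $\log x$ for $\log_2\max\{2,x\}$.

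**Warmup: heap evaluation with melds.** Suppose first that all operations are given in advance and only the final contents are wanted. For a single heap, this *heap evaluation* problem is solved in linear time in [1], by running a soft heap [3] either forwards or backwards over the sequence. Melds turn the sequence into a tree. The backward pass then has no evident counterpart, because it would have to split a heap. We use a different method, which needs no soft heaps.

**Theorem 1.1 (Heap evaluation with melds).** *Given a sequence of $n$ operations `make-heap`, `insert`, `delete-min`, and `meld`, the final contents of all heaps can be computed deterministically in $O(n)$ time.*

**The meldable sync heap.** As in Fibonacci heaps [6], the operations `decrease-key` and `delete` receive a heap and a pointer to one of its elements. We call them *safe* when this usual precondition, that the element is present, is guaranteed.

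**Theorem 1.2 (Meldable sync heap).** *There is a deterministic data structure that executes any online sequence of $n$ operations `make-heap`, `insert`, `meld`, safe `decrease-key`, safe `delete`, silent `delete-min`, `find-min`, and `reveal-deletions` in $O(n+d\log k)$ time. Here $d$ counts the `delete` and `delete-min` operations, and $k$ counts the observations.*

In fact, $k$ can be taken to be the largest number of observations in the history of a single heap, including the heaps melded into it. The bound is optimal, since the lower bound of [1] applies.

**Blind operations.** After a silent deletion, the user may not know whether an element is still present. It is therefore natural to drop the precondition. A *blind* operation names an element $x$ and the heap into which $x$ was inserted (following all melds), and it has no effect if $x$ is gone. A blind `decrease-key` is also ignored if its key is not below the last key assigned to $x$. The two blind operations behave very differently.

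**Theorem 1.3 (Blind operations).**

1. *If $b$ of the $n$ operations are blind `decrease-key` operations, the bound of Theorem 1.2 becomes $O(n+d\log k+b\log\log b)$.*
2. *With randomization, it becomes $O(n+d\log k+\min\{b,d\}\log\log b)$ in expectation. All answers are always correct.*
3. *If blind `delete` is allowed, $\Omega(n\log n)$ comparisons are necessary, even for one heap and $k=1$.*

Thus, for every fixed $\varepsilon>0$ and all $k\ge\log^{\varepsilon}n$, the optimal bound $O(n+d\log k)$ holds in expectation with no precondition on `decrease-key`.

**Application and future work.** Theorem 1.1 gives a linear-time algorithm for maximum-weight independent sets in laminar matroids (§2.1). In particular, the scheduling result of [1] extends to jobs with release times, provided that the time windows are laminar.

One gap remains. We do not know whether the $\log\log b$ terms in Theorem 1.3 are necessary. Removing them amounts to solving heap evaluation with blind `decrease-key` in linear time.

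**Further related work.** As reported in [1], Görgens [8] independently found a linear-time algorithm for scheduling without release times. For general laminar matroids, the greedy algorithm takes $O(n\log n)$ time, and an optimum can be maintained in $O(\log n)$ time per update [10]. We know of no earlier linear-time algorithm. Kaplan, Zamir, and Zwick [11] study trade-offs between `find-min` and deletion by pointer, without silent deletion of the minimum.

From [1] we take the analysis by threshold counts, the normal form for a segment of operations, and the plan of buffering modifications in front of a selectable heap [13]. We also use median-of-medians selection [2], tree contraction [12], heavy paths [14], separate treatment of small subtrees [7], and weighted-median search in sorted lists [5].

## 2 Heap Evaluation with Melds

In this section we prove Theorem 1.1. We begin with notation that also serves in §3.

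A *program* is a rooted tree of operations, executed from the leaves to the root. Leaves create empty heaps, and binary nodes are melds. Unary nodes are insertions, `delete-min` operations, or (in §3) blind `decrease-key` operations. In §§2–3, "deletion" means `delete-min`; on an empty heap it does nothing. An element *survives* if it is in the final heap, and it is *plain* if no `decrease-key` refers to it.

For a set $X$, let $X^{\le a}$ be the set of its members with key at most $a$. Let $H_v$ be the heap after node $v$, and let $N_a(v)=|H_v^{\le a}|$.

**Lemma 2.1.** *Let $x$ be a plain element with key $a$.*

- *(a) The element $x$ is deleted if and only if $N_a(v)=0$ for some node $v$ on the path from its insertion to the root.*
- *(b) If $x$ survives, erasing it does not affect the other elements.*
- *(c) If $x$ is deleted, lowering its key does not change the final heap.*

*Proof.* The count $N_a$ is positive while $x$ is present, and it is zero right after $x$ is deleted. This proves (a). A survivor is never the minimum at a deletion, which proves (b).

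For (c), call an element *low* if its current key is at most $a$, and *high* otherwise. Follow both executions from the insertion of $x$ to its deletion in the original execution. We claim that the two heaps have the same high elements, with the same keys, and equally many low elements.

Insertions and melds preserve this. A `decrease-key` on a high element in the heap acts identically in both executions. Any other `decrease-key` changes neither the high elements nor the number of low ones. A deletion removes a low element from both heaps, since $x$ is present in the original one. Once $x$ is deleted there are no low elements, so the heaps coincide. ∎

We can therefore remove plain elements of known fate in linear time. Survivors are erased, and deleted elements are turned into *dummies* with key $-\infty$. A bottom-up scan then counts the dummies in each heap and cancels every deletion that would remove one. After this the dummies are erased as well.

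For the rest of this section there is no `decrease-key`, and we allow batches. A node $v$ has any number of children, a set $I_v$ of elements, and an integer $\delta_v\ge0$. It melds the heaps of its children, inserts $I_v$, and performs $\delta_v$ deletions. Hence

$$N_a(v)=\max\Big\{0,\ \sum_{u\text{ child of }v}N_a(u)+|I_v^{\le a}|-\delta_v\Big\}.\tag{1}$$

This recurrence is monotone in the terms $|I_v^{\le a}|-\delta_v$. Changing these terms by a total of $t$ in absolute value changes the value at the root by at most $t$.

Let $s$ be the number of elements and $m$ the number of nodes. By adding a node, we may assume that the root performs no deletions. We alternate two reductions, one for $m$ and one for $s$.

**Reducing the number of nodes.**

**Lemma 2.2.** *If $m\ge2$, then in $O(s+m)$ time we can construct a program with the same final heap, at most $s$ elements, and at most $3m/4$ nodes.*

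*Proof.* Suppose there are at least $m/4$ leaves. For every leaf $v$, compute $H_v$ by linear-time selection [2], add it to the set of the parent, and remove $v$.

Otherwise, more than $m/2$ non-root nodes have exactly one child. The edges to these children form disjoint paths, so we can choose at least $m/4$ disjoint pairs $(u,v)$ in which $u$ is the only child of the non-root node $v$.

For each pair, use two selections to compute the set $R$ that remains when $u$ and $v$ are executed on an empty input. Put $A=(I_u\cup I_v)\setminus R$ and $\delta=\delta_u+\delta_v$. Replace the pair by one node that inserts $A$ and performs $\delta$ deletions. When all pairs have been replaced, add each set $R$ to the parent of the corresponding new node.

To verify the replacement, fix $a$, and let $i=|(I_u\cup I_v)^{\le a}|$ and $r=|R^{\le a}|$. By (1), the pair maps an input count $N\ge0$ to

$$\max\{0,\ |I_v^{\le a}|-\delta_v,\ N+i-\delta\}=\max\{r,\ N+i-\delta\},$$

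because $r$ is the value of the left side at $N=0$. The replacement maps $N$ to $r+\max\{0,N+(i-r)-\delta\}$, which is the same number. The counts for all $a$ determine the heap, so the two are equivalent on every input. ∎

**Reducing the number of elements.**

**Lemma 2.3.** *With $O(s+m)$ time and two evaluations of programs having $m$ nodes and at most $s/8+m$ elements each, we can determine the fate of all but $s/8+44m$ elements.*

*Proof.* Split each $I_v$ into *groups* of 128 elements, with at most one smaller group. Sort every group and cut it into consecutive *runs* of 8 elements. Each node has at most one shorter run. There are at most $s/8+m$ runs and $G\le s/128+m$ groups.

From the given program $P$ we form two programs on the same tree.

- $P^-$ keeps the first element of each run and performs $\lfloor\delta_v/8\rfloor$ deletions at $v$.
- $P^+$ keeps the last element of each full run and performs $\lceil\delta_v/8\rceil$ deletions at $v$.

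For all $a$ and $v$ we have $8|(I_v^+)^{\le a}|\le|I_v^{\le a}|\le8|(I_v^-)^{\le a}|$. Induction on (1) gives

$$8N_a^+(v)\le N_a(v)\le8N_a^-(v).$$

By Lemma 2.1(a), every element deleted in $P^-$ is deleted in $P$, and every survivor of $P^+$ survives in $P$. Moreover, in each of the three programs, the deleted elements of a group form a prefix of that group.

If $j\ge1$ elements of a group are deleted in $P^-$, then its first $j-1$ runs are deleted in $P$. If $j\ge1$ of them survive in $P^+$, then its last $j-1$ full runs survive in $P$. Let $h^-,h,h^+$ be the sizes of the three final heaps. At most $8(h^-+G)$ elements are not certified as deleted, and at least $8(h^+-G)$ of these are certified as survivors.

For $a=\infty$, the terms $8(|I_v^\pm|-\delta_v^\pm)$ differ from $|I_v|-\delta_v$ by at most 14. Hence $8h^-\le h+14m$ and $8h^+\ge h-14m$. The number of undecided elements is at most $28m+16G\le s/8+44m$. ∎

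**The heap evaluation algorithm.** Let $M=s+m$. Apply Lemma 2.2 twenty times. If only the root remains at some point, return its set. Otherwise we now have $m\le(3/4)^{20}M<M/300$. Apply Lemma 2.3, remove the decided elements, and evaluate what is left recursively.

The first two recursive calls have size at most $M/8+2M/300$ each, and the third has size at most $M/8+45M/300$. These sizes sum to less than $0.6M$, and all other work takes $O(M)$ time. The total time is therefore $O(M)$. Applying this to each tree of an operation sequence proves Theorem 1.1. ∎

### 2.1 Laminar Matroids and Scheduling

A family of sets is *laminar* if any two members are nested or disjoint. Given a capacity $c(L)$ for each member $L$, a set is *independent* if it has at most $c(L)$ elements in every $L$.

**Corollary 2.4.** *Given the inclusion forest of a laminar family, its capacities, and nonnegative element weights, a maximum-weight independent set can be found deterministically in linear time.*

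*Proof.* The matroid on $L$ is the direct sum of the matroids on its children and its own free elements, truncated to rank at most $c(L)$. Its greedy basis thus consists of the $c(L)$ heaviest elements among its own elements and the greedy bases of its children (or all of them, if there are fewer). The number of elements discarded at each $L$ can be computed from sizes alone. This defines a program, to which we apply Theorem 1.1. ∎

Consider unit-time jobs on one machine, each with a profit and an integer time window, where the windows are laminar. By Hall's theorem, a set of jobs is feasible exactly when each window $W$ contains the windows of at most $|W|$ chosen jobs. Given the forest of windows, Corollary 2.4 finds a most profitable feasible set in linear time. The problem solved in [1] is the case in which all windows start at zero.

## 3 Heap Evaluation with Blind Decrease-Keys

In this section we prove the following theorem.

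**Theorem 3.1.** *A program with $n$ nodes, $d$ deletions, and $b$ blind `decrease-key` operations can be evaluated deterministically in $O(n+b\log\log b)$ time. A zero-error randomized algorithm evaluates it in expected time $O(n+\min\{b,d\}\log\log b)$.*

**Example.** Insert $x$, insert $y$ with key 5, delete the minimum, insert $z$ with key 3, decrease the key of $x$ to 0, and delete the minimum again. If $x$ starts with key 10, then $z$ survives. If $x$ starts with key 1, then $y$ survives. So lowering the key of a deleted element can change the result, and the rounding of §2 no longer applies. Instead, we execute the program in order and look ahead to avoid most heap operations.

**Removing the plain elements.**

**Lemma 3.2.** *In $O(n)$ time, evaluation reduces to that of a program with $O(b)$ nodes and at most $\min\{d,3b\}$ deletions.*

*Proof.* Form $P^0$ by erasing all non-plain elements and their operations. Form $P^1$ by replacing each of these at most $2b$ operations with the insertion of a new dummy. Evaluate both programs by Theorem 1.1.

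Each of these operations raises $N_a$ by 0 or 1 in the original program, so $N_a^0\le N_a\le N_a^1$ at every node. By Lemma 2.1(a), survivors of $P^0$ survive in all three programs, and plain elements deleted in $P^1$ are deleted in all three. The final heaps of $P^0$ and $P^1$ differ in size by at most $2b$, so at most $2b$ plain elements are undecided.

Remove the decided elements, leaving at most $3b$ elements. Then discard all subtrees without insertions, all melds left with one child, and all deletions on empty heaps. The last can be found by counting. ∎

It remains to prove the bounds $O(n\log\log n)$ and $O(n+d\log\log n)$. Set $g=\lceil\log^{16}n\rceil$. We assume $n>g$, since otherwise Fibonacci heaps already achieve both bounds.

**Blocks and windows.** Evaluate every maximal subtree of at most $g$ nodes with Fibonacci heaps. Replace it by insertions of its survivors just below its parent. If the parent is a meld, put these insertions on the other branch and drop the meld. The new program has $O(n)$ nodes. It has at most $n/g$ leaves, because the original nodes whose children were all replaced have disjoint subtrees of more than $g$ nodes.

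At every meld, call a child with the most leaves *heavy* and the other child *light*. This partitions the tree into heavy paths, and each node lies below the tops of $O(\log n)$ paths. We evaluate the paths bottom-up. When a path is processed, each meld on it simply inserts the already computed heap of its light child.

Cut each path into *blocks*. A meld forms a block by itself. The other nodes form *ordinary* blocks of at most $g$ consecutive nodes. There are $O(n/g)$ blocks in total. Let $c\le g$ be an upper bound on the number of deletions in a block.

Build a balanced binary tree over the blocks of each path. Its nodes, viewed as intervals of blocks, are called *windows*.

**Versions and bags.** Every insertion or `decrease-key` creates a *version* of its element, with the assigned key. The version *expires* at the next `decrease-key` of that element, if there is one. It *enters* a path at the block that creates it, or at the meld that brings it in from a light child.

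A *bag* holds at most $g$ versions in a balanced search tree ordered by key. Updates, rank queries, and selection take $O(\log g)$ time. Every ordinary block $B$ has four bags:

- $\mathrm{New}(B)$ holds the versions created in $B$.
- $\mathrm{Exp}(B)$ holds the versions that expire in $B$.
- $\mathrm{In}(B)$, initially empty, collects earlier versions that will expire in $B$.
- $\mathrm{Out}(B)$, initially empty, receives the versions created in $B$ that are in the heap at the end of $B$.

For a meld block $B$, both $\mathrm{Out}(B)$ and $\mathrm{New}(B)$ denote the family of all Out-bags of its light subtree, and the other two bags are empty. For a window $w$, we write $\mathrm{In}(w)$ and $\mathrm{Out}(w)$ for the unions over its blocks.

To *kill* an element means to mark it and remove all its versions from the bags. Later operations on it are skipped. Unmarked elements are *live*. Elements deleted in the small subtrees are killed at the outset.

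**The recursion.** A call $\mathrm{Run}(w,X,z)$ has the following specification.

- *Before the call,* $\mathrm{In}(w)$ consists of the versions of live elements that enter before $w$ and expire in $w$. The set $X$ consists of some current versions of live elements that enter before $w$ and do not expire in $w$.
- *The call evaluates* the program that executes $w$ on an initial heap consisting of $X$, $\mathrm{In}(w)$, and $z$ dummies.
- *After the call,* the non-dummy elements deleted by this program have been killed, and $\mathrm{Out}(w)$ holds the final versions of the non-dummy survivors outside $X$. The return value is the number of remaining dummies.

A path $\pi$ is evaluated by $\mathrm{Run}(\pi,\varnothing,0)$. Afterwards its heap is exactly $\mathrm{Out}(\pi)$, as the path above it requires.

The recursion uses a subroutine $\mathrm{Prune}(w,Y,z)$, where $Y$ is a set with the properties of $X$ above, but possibly large. Consider the execution of $w$ on $Y$, $\mathrm{In}(w)$, and $z$ dummies. The subroutine kills a set $Z\subseteq Y$ of elements that this execution deletes. It also chooses a set $X'\subseteq Y\setminus Z$ such that all of $Y\setminus(Z\cup X')$ survives. It returns $(X',z+|Z|)$. The members of $X'$ are copied and stay in their bags.

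```
Run(w, X, z):
  if w is a meld block:
      return z
  if w is an ordinary block:
      simulate w with a Fibonacci heap and a counter for the dummies
      kill the deleted elements and fill Out(w)
      return the number of remaining dummies
  let w1 and w2 be the earlier and the later child of w
  (X1, z) ← Prune(w1, X ∪ In(w2), z)
  z ← Run(w1, X1, z)
  move each version of Out(w1) that expires in w2
      to the In-bag of the block where it expires
  (X2, z) ← Prune(w2, (live part of X) ∪ Out(w1), z)
  return Run(w2, X2, z)
```

**Correctness.** We argue by induction on $w$. For a single block the specification is immediate.

Otherwise, the initial heap consists of the dummies, $\mathrm{In}(w_1)$, and $Y=X\cup\mathrm{In}(w_2)$. The members of $Y$ are plain within $w_1$. By Lemma 2.1(b,c), we may turn those that will be deleted into dummies and set aside those that will survive. Thus the first recursive call evaluates $w_1$ correctly.

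The heap now consists of the remaining dummies, the live part of $X$, $\mathrm{In}(w_2)$, and $\mathrm{Out}(w_1)$. The move establishes the precondition for $w_2$, and the same argument applies to the second call. All versions in $\mathrm{In}(w)$ expire in $w$, so the non-dummy survivors outside $X$ end up in $\mathrm{Out}(w)$.

**Looking ahead.** We now implement $\mathrm{Prune}(w,Y,z)$. Let $t$ be a position in $w$, meaning its start or the moment after one of its nodes. Let $F_a(t)$ be the number of elements that would have key at most $a$ at $t$ if no deletion of $w$ were executed, minus the number of deletions up to $t$. Dummies are included in this count.

**Lemma 3.3.** *A member of $Y$ with key $a$ is deleted in $w$ if and only if $\min_tF_a(t)\le0$.*

*Proof.* While $N_a$ is positive, deletions remove only elements with key at most $a$. During this time, every `decrease-key` that takes a live element from above $a$ to at most $a$ finds that element present. No other `decrease-key` affects $N_a$ or $F_a$. Hence $N_a=F_a$ up to and including the first position where $N_a=0$, or throughout if there is none. Now apply Lemma 2.1(a). ∎

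If $t$ is a block boundary and $\delta(B)$ is the number of deletions in $B$, then

$$F_a(t)=z+|Y^{\le a}|+|\mathrm{In}(w)^{\le a}|+\sum_{B\text{ in }w\text{ before }t}\Big(|\mathrm{New}(B)^{\le a}|-|\mathrm{Exp}(B)^{\le a}|-\delta(B)\Big).\tag{2}$$

Let $\mu(a)$ be the minimum of (2) over all block boundaries of $w$, including its two ends. Only deletions lower $F_a$, so

$$\mu(a)-c\le\min_tF_a(t)\le\mu(a).$$

Members of $Y$ with $\mu\le0$ are therefore deleted, and those with $\mu>c$ survive. Prune kills the former and returns the members with $0<\mu\le c$ as $X'$. From one member of $Y$ to the next larger one, $\mu$ grows by at least 1. Hence $|X'|\le c\le g$, and $X'$ can be stored as a bag.

**Time complexity.** Let $\beta$ be the number of bags belonging to the window of the calling Run, plus one for $X$. By (2), one value of $\mu$ can be computed in $O(\beta\log g)$ time.

To locate each of the two thresholds in $Y$, keep a range of candidates in every bag of $Y$. Test the weighted median of the medians of these ranges, using the range sizes as weights. Each test discards at least a quarter of the candidates, so $O(\log n)$ tests suffice.

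Every Out-bag also keeps its versions in a list sorted by expiry, built when the bag is filled. The versions to be moved form a prefix of this list. Each version is moved at most once and lies in $O(1)$ bags, apart from its copies in the sets $X$. Filling bags, moving, and killing thus take $O(n\log g)$ time in total.

The remaining work is $O(\beta\log n\log g+g\log g)$ per window, and there are $O(n/g)$ windows. A bag is counted on $O(\log n)$ paths, and in $O(\log n)$ windows of each, so

$$\sum\beta=O\big((n/g)\log^2n\big).$$

The total time is $O(n\log g)=O(n\log\log n)$. With Lemma 3.2, this proves the deterministic part of Theorem 3.1.

### 3.1 Charging the Deletions Instead

We now reduce the time to $O(n+d\log g)$ in expectation, assuming $d\ge1$. The idea is to sort only a sample of the versions. We make four changes.

**Smaller blocks.** Cut the blocks further so that each has at most $c=\lceil gd/n\rceil$ deletions. There are still $O(n/g)$ blocks, and the sum of $c$ over all windows is $O(d+n/g)$. When simulating a block, use only the $c$ smallest members of $X$, since the others cannot be deleted. All direct simulations, including those of the small subtrees, then take $O(n+d\log g)$ time.

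**Sampled bags.** Sample every element independently with probability $p=1/\lceil\log n\rceil$. The search trees now hold only the versions of sampled elements, so their expected update cost is $O(pn\log g)=O(n)$. Each In-bag and Out-bag also keeps all its versions in a Fibonacci heap. Killing an element removes at most one version from such a heap, in $O(\log g)$ amortized time. The sets $X$ are stored in full, in sorted order.

**Moving whole bags.** Split each Out-bag according to the window whose call will move the version, with one more bag for versions that never expire. This window lies on the path where the version expires. It is the lowest common ancestor of the blocks where the version enters that path and where it expires.

The window can be found in constant time [9] after tabulating, for each block, its entry blocks on the $O(\log n)$ paths above it. Each block now has $O(\log^2n)$ bags, so $\sum\beta=O((n/g)\log^4n)$. A move dissolves entire bags and takes constant amortized time per version, apart from the search trees. The lists sorted by expiry are no longer needed.

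**Approximate pruning.** Define $\hat\mu$ as in (2), replacing each count over a bag by the sampled count divided by $p$. The contribution of $X$ is counted exactly. Each element contributes either zero or a fixed nonnegative amount, monotonically in $a$, so $\hat\mu$ is nondecreasing. Let $\Delta=\sqrt{g\beta}\,\log^3n$.

Among the sampled members of $Y$, use the search above to find

- the largest member $y^-$ with $\hat\mu\le-\Delta$, and
- the smallest member $y^+$ with $\hat\mu>c+\Delta$.

If one of them does not exist, treat it as $-\infty$ or $+\infty$, respectively. Kill the members of $Y$ below $y^-$, and return those from $y^-$ to $y^+$ inclusive as $X'$. To find them, scan $X$ and extract minima from the Fibonacci heaps up to $y^+$, reinserting those that are not killed.

After the recursive call, check that $y^-$ was deleted and that $y^+$ survived, if they exist. If a check fails, restart with the deterministic algorithm.

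**Correctness.** For $a$ between the keys of $y^-$ and $y^+$ inclusive, pruning does not change $F_a$. Suppose the checks succeed. By Lemma 3.3, $y^-$ is then deleted and $y^+$ survives in the unpruned execution as well. All smaller members of $Y$ are therefore deleted, and all larger ones survive. The call of Prune met its specification, so the output is always correct.

**Time complexity.** The inputs to Prune depend on the sample, so we take a union bound over them. Consider executions in which all calls of Prune so far have met their specification. The outcome of a completed call of Run is determined by its input. Hence the next input to Prune is determined by its window and by the numbers $|Z|$ and $|X'|$ of the $O(\log n)$ calls on the recursion stack. It belongs to a family of $n^{O(\log n)}$ inputs that is fixed before sampling.

Fix such an input, a key $a$, and a boundary $t$. The estimated part of (2) is a sum of at most $g\beta$ independent terms in $[0,1/p]$, one per element, and it is unbiased. By Hoeffding's inequality, its error exceeds $\Delta$ with probability $\exp(-\Omega(\log^4n))$. Also, a fixed set of $\lceil\log^4n\rceil$ consecutive members of $Y$ contains no sampled member with probability $\exp(-\Omega(\log^3n))$.

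With probability $1-n^{-\omega(1)}$, none of these events occurs for any input, key, boundary, or set. In the opposite case the running time is still polynomial, so its contribution to the expectation is negligible.

In the good case, all checks succeed. The sampled members strictly between $y^-$ and $y^+$ have $-2\Delta<\mu\le c+2\Delta$. Since $\mu$ grows by at least 1 per member of $Y$, we get $|X'|=O(c+\Delta+\log^4n)=O(c+\Delta)$. Searching, extracting and sorting $X'$, and scanning it in the recursive call take

$$O(\beta\log^2n+c\log g+\Delta\log n)$$

time. At most $d$ elements are killed, at cost $O(\log g)$ each. Finally,

$$\sum\Delta\log n\le\sqrt g\,\log^4n\sum\beta=O\big(n\log^8n/\sqrt g\big)=O(n).$$

The expected time is $O(n+d\log g)$. With Lemma 3.2, this completes the proof of Theorem 3.1. ∎

## 4 The Meldable Sync Heap

We now turn the offline algorithms into a data structure. We use the following result.

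**Lemma 4.1 (Selectable heap [13]).** *Fibonacci heaps support `make-heap`, `insert`, `meld`, `decrease-key`, and `find-min` in constant amortized time. In a heap of size $m$, they can remove and return the $\ell$ smallest elements, or remove $\ell$ elements given by pointers, in $O(\ell\log(m/\ell))$ amortized time.*

*Proof of Theorem 1.2 and Theorem 1.3(1,2).* Each heap has a *log*, which is a tree of pending operations. It may also have a *base*, which is a Fibonacci heap serving as the initial heap at one leaf of the log. A modification adds a node at the root of the log. Each heap also keeps a list of elements removed by `delete-min` and not yet reported, and melds concatenate these lists.

To *synchronize* a heap is to apply its log to its base, creating the base if necessary. We synchronize in two situations. An observation synchronizes its heap and is then answered from the base or the list. A meld of two heaps that both have bases synchronizes both and melds the bases. Every other meld just joins the two logs under a new node.

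Let $\delta$ be the number of `delete-min` operations in the log. Synchronization discards all operations on elements already known to be gone, and then proceeds as follows.

1. For every element with a safe `delete` in the log, erase all its operations. Remove those of these elements that lie in the base, in one batch.
2. Extract the set $X$ of the $\delta$ smallest elements of the base, or all of them if there are fewer. Add insertions of $X$ to the log at the leaf of the base.
3. For every element still in the base, declare its first `decrease-key` in the log to be safe, if it has one.
4. For every element with a safe `decrease-key`, turn the last such operation into an insertion and erase all earlier operations on that element.
5. Evaluate the log from empty heaps, using Theorem 1.1, or Theorem 3.1 if blind operations remain. Append the deleted elements to the list.
6. Remove the deleted elements that still lie in the base, in one batch. For every survivor of the evaluation, decrease its key if it lies in the base, and insert it otherwise.

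**Correctness.** If an element is present at some node, it was not the minimum at any earlier `delete-min` on its path. Erasing it up to that node therefore affects no other element. This justifies steps 1 and 4.

Now consider an element $y$ that remains in the base after step 2. As long as $y$ has its old key, all $\delta$ members of $X$ that are still present lie in the same heap and have smaller keys. Deleting $y$ with its old key would thus take $\delta+1$ deletions. So $y$ is present at its first `decrease-key`, and it survives if it has none. This justifies step 3, and shows that step 5 may ignore the remaining contents of the base. After step 6, the base is exactly the current heap.

**Time complexity.** Suppose the $i$-th synchronization has $n_i$ pending operations. Let $d_i$ of them be deletions of either kind and $b_i$ be blind, and let the base initially have size $m_i$.

Apart from the batch removals, this synchronization takes $O(n_i)$ amortized time, plus the additional term of Theorem 3.1. These additional terms sum to $O(b\log\log b)$ in the deterministic case and to $O(\min\{b,d\}\log\log b)$ in the randomized case.

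There are three batch removals, each of at most $d_i$ elements. Let $\kappa_i$ be the number of synchronizations in the history of this heap, including the present one. Only observations create bases, and every meld that forces two synchronizations reduces the number of bases by one. Hence $\kappa_i\le3k$, even if $k$ counts only the observations in this history.

As in [1], we use $\log_2x\le x$ to bound the cost of a batch of size $\ell\ge1$:

$$\ell\log(m_i/\ell)\le\ell+2\ell\log_2\kappa_i+m_i/\kappa_i^2.$$

The first two terms sum to $O(d\log k)$. The synchronizations during which a fixed element lies in a base have strictly increasing values of $\kappa_i$. Therefore

$$\sum_im_i/\kappa_i^2\le n\sum_{j\ge1}j^{-2}=O(n),$$

and the claimed bounds follow. ∎

The term $d\log k$ is necessary even without the new operations, by the reduction from multiple selection [4] given in [1]. It remains to show that `delete` cannot be made blind. Note that the usual simulation, a `decrease-key` to $-\infty$ followed by a `delete-min`, fails here: if the target is already gone, it removes another element.

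*Proof of Theorem 1.3(3).* Insert $x_1,\dots,x_r$. Then, for $j=1,\dots,r$, perform `insert`$(y_j)$, `delete-min`, and a blind `delete`$(y_j)$. Finish with one `find-min`, which tells whether the heap is empty. This is a sequence of $n=\Theta(r)$ operations with $k=1$.

For a permutation $\sigma$, give $y_j$ the key $2j$ and $x_{\sigma(j)}$ the key $2j-1$. Round $j$ removes both of these elements, so the final heap is empty. If we swap their keys, the `delete-min` of round $j$ removes $y_j$, and some $x_i$ survives. The two keys are adjacent, so the swap changes no other comparison. A correct algorithm must therefore compare $x_{\sigma(j)}$ with $y_j$, for every $j$.

Suppose the input for a permutation $\tau$ reaches the same leaf of the decision tree. Then $x_{\sigma(j)}$ is smaller than $y_j$ in that input, so $\tau^{-1}(\sigma(j))\le j$ for all $j$. This forces $\tau=\sigma$. The $r!$ inputs thus reach distinct leaves, whose average depth is at least $\log_2r!=\Omega(n\log n)$. By averaging, the bound also holds for the expected cost of zero-error randomized algorithms. ∎

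## References

1. B. A. Berendsohn, E. Gorbachev, and L. Kozma. The Sync Heap: Delete First, Ask Questions Later. arXiv:2608.07134, 2026.
2. M. Blum, R. W. Floyd, V. Pratt, R. L. Rivest, and R. E. Tarjan. Time bounds for selection. *J. Comput. Syst. Sci.*, 1973.
3. B. Chazelle. The soft heap: an approximate priority queue with optimal error rate. *J. ACM*, 2000.
4. D. Dobkin and J. I. Munro. Optimal time minimal space selection algorithms. *J. ACM*, 1981.
5. G. N. Frederickson and D. B. Johnson. The complexity of selection and ranking in $X+Y$ and matrices with sorted columns. *J. Comput. Syst. Sci.*, 1982.
6. M. L. Fredman and R. E. Tarjan. Fibonacci heaps and their uses in improved network optimization algorithms. *J. ACM*, 1987.
7. H. N. Gabow and R. E. Tarjan. A linear-time algorithm for a special case of disjoint set union. *J. Comput. Syst. Sci.*, 1985.
8. M. Görgens. Answer on Computer Science Stack Exchange, cs.stackexchange.com/a/171695, as cited in [1].
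9. D. Harel and R. E. Tarjan. Fast algorithms for finding nearest common ancestors. *SIAM J. Comput.*, 1984.
10. M. Henzinger, P. Liu, J. Vondrák, and D. W. Zheng. Faster submodular maximization for several classes of matroids. arXiv:2305.00122, 2023.
11. H. Kaplan, O. Zamir, and U. Zwick. The amortized cost of finding the minimum. *SODA*, 2015.
12. G. L. Miller and J. H. Reif. Parallel tree contraction and its application. *FOCS*, 1985.
13. B. Sandlund and L. Zhang. Selectable heaps and optimal lazy search trees. *SODA*, 2022. arXiv:2011.11772.
14. D. D. Sleator and R. E. Tarjan. A data structure for dynamic trees. *J. Comput. Syst. Sci.*, 1983.
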